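\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\boldsymbol{\zeta}}

\title{Which pinned configurations satisfy a Falconer-type theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite graph with some vertices pinned, is there a number $s<d$ such that every compact subset of $\R^d$ of Hausdorff dimension greater than $s$ determines, for suitable pins, a set of edge-length vectors of positive measure? We answer this for every graph, every choice of pins and every $d\geq2$. Such a threshold exists exactly when the edges of a generic pinned framework are independent and each unpinned vertex can move. In the plane this is an edge count, and we obtain the threshold $2-\frac1{10|\cV|}$, whose order is optimal. The classification comes from a dichotomy for arbitrary real analytic configuration maps, with any number of points, pins and outputs. Either the map satisfies an additive relation, and there are counterexamples of full dimension, or it has a threshold depending only on the number of variables. No curvature hypothesis is needed.
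\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Fal} asked how large the Hausdorff dimension of a compact set $E\subset\R^d$ must be for its distance set to have positive Lebesgue measure. The conjectured threshold $\frac d2$ was recently obtained in the preprint \cite{OAI}; see also \cite{ILLLR}. For configurations of several points, it is often unknown whether there is any threshold below $d$. This paper decides that question.

Let $G=(\cV,\cE)$ be a finite simple graph with at least one edge. Let $\cP\subset\cV$ be a possibly empty set of pairwise non-adjacent vertices, called pins. For a placement $y=(x_v)_{v\in\cP}$ of the pins, put
\[
\Delta^G_{\cP,y}(E)=\bigl\{(|x_u-x_v|)_{uv\in\cE}: x_v\in E\text{ for }v\notin\cP\bigr\}.
\]
We call $s$ a \emph{threshold} for $(G,\cP)$ in $\R^d$ if every compact $E\subset\R^d$ with $\dim E>s$ contains pins $y$ for which this set has positive $|\cE|$-dimensional measure. The threshold is \emph{non-trivial} if $s<d$. Requiring the points to be distinct changes none of our results.

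Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR} set out the goal of reading a non-trivial threshold off the structure of any configuration. They call $(G,\cP)$ \emph{$k$-admissible} if the unpinned vertices can be ordered so that each has at most $k$ neighbors among the pins and its predecessors. Building on \cite{IPPS,OT}, they obtained the threshold $\frac{d+k}2$ for $k<d$, and this was lowered in \cite{BOP}. These results say nothing when $k\geq d$. That range includes every planar problem containing a cycle, and \cite{BOP} lists even the pinned triangle in the plane as open. Without pins, Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan \cite{CIMP} showed that independence of the edges suffices. Their proof uses the rigid motions of the configuration, and $d$ generic pins leave no continuous family of these.

The answer is expressed through infinitesimal rigidity.

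\begin{defn}
A \emph{flex} at $(x_v)_{v\in\cV}$ is a tuple $(\dot x_v)_{v\in\cV}$ of vectors in $\R^d$ with $\dot x_v=0$ for $v\in\cP$ and
\begin{equation}\label{eq:flex}
(x_u-x_v)\cdot(\dot x_u-\dot x_v)=0\qquad(uv\in\cE).
\end{equation}
The pinned graph is \emph{independent} if, at a generic placement, these $|\cE|$ equations in the unknowns $(\dot x_v)_{v\notin\cP}$ are linearly independent. It is \emph{mobile} if, at a generic placement, each $v\notin\cP$ has a flex with $\dot x_v\neq0$.
\end{defn}

Here generic means outside a proper algebraic subset. Both properties are decided by ranks of submatrices of the rigidity matrix.

\begin{thm}\label{thm:graphs}
Let $d\geq2$. A pinned graph has a non-trivial threshold in $\R^d$ if and only if it is independent and mobile. Otherwise there is a compact $E\subset\R^d$ with $\dim E=d$ such that $\Delta^G_{\cP,y}(E)$ is null for every $y$.
\end{thm}

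In the plane both the criterion and the threshold are explicit. Let $G/\cP$ be the multigraph obtained by merging all the pins into one vertex.

\begin{thm}\label{thm:plane}
A pinned graph has a non-trivial threshold in $\R^2$ if and only if every set of $j\geq2$ vertices of $G/\cP$ spans at most $2j-3$ edges. In that case
\[
2-\frac1{10|\cV|}
\]
is a threshold. If there are $n$ unpinned vertices and $2n-1$ edges, there is no threshold below $2-\frac1n$.
\end{thm}

A problem posed in \cite{BFOPR} is to handle pinned stars, and through them all admissible graphs, when the distance is replaced by other functions. We solve it for analytic functions.

\begin{cor}\label{cor:phi}
Let $W\subset\R^d$, $d\geq2$, be open and connected. For each edge $e$, let $\Phi_e(x,y)$ be symmetric and real analytic on $\{(x,y)\in W^2:x\neq y\}$. Assume that for some $x$ the vectors $\nabla_x\Phi_e(x,y)$, $y\neq x$, span $\R^d$. If $(G,\cP)$ is $k$-admissible with $k<d$, then the edge vector $(\Phi_e)_{e\in\cE}$ has a non-trivial threshold for subsets of $W$. The threshold depends only on $d$ and $|\cV|$.
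\end{cor}

This covers dot products and all norms that are analytic away from the origin.

Theorem \ref{thm:graphs} and Corollary \ref{cor:phi} come from Theorem \ref{thm:A} below, which classifies all real analytic configuration maps. Earlier general theorems, such as \cite{GGIP,GIT,GPPP}, give sufficient conditions in terms of Fourier decay or Fourier integral operators. Theorem \ref{thm:A} gives a necessary and sufficient condition, in the spirit of Elekes and R\'onyai \cite{ER}. The closest results concern \emph{scalar} functions of \emph{scalar} variables, without pins. Raz and Zahl \cite{RZ} proved dimension expansion in two variables. Positive measure, with good explicit exponents, is due to Pham \cite{Pham} and to Li, Pham, Pham and Shen \cite{LPPS}.

Our proof starts from an idea of Christ \cite{Christ} (see also \cite{CDR}): local Fourier analysis turns the failure of a smoothing inequality into an approximate solution of a functional equation. For vector variables a new difficulty appears. The local spectrum of a function may be spread over a subspace, so it does not single out a frequency. We keep the whole spectral distribution and take Poisson brackets of independent samples from it. A bracket condition like H\"ormander's \cite{Hor} then forces the frequencies onto smooth graphs, and the classical method of prolongation excludes those graphs.

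We make no claim to optimal exponents. Apart from Theorem \ref{thm:plane}, our thresholds are very close to $d$, and the bounds of \cite{BFOPR,BOP,CIMP} are better where they apply.

Section \ref{sec:setup} states the structural theorems and Section \ref{sec:examples} gives examples. Sections \ref{sec:algebra} and \ref{sec:reduction} contain the algebraic and Fourier analytic lemmas. Section \ref{sec:plane} treats the plane, and Section \ref{sec:proofs} proves the structural theorems.

\section{Setup and main results}\label{sec:setup}

Let $U_v\subset\R^{d_v}$, $0\leq v\leq n$, be connected open sets, where $n\geq1$, $d_0\geq0$ and $d_1,\dots,d_n\geq1$. Put $U=U_0\times\dots\times U_n$ and $N=d_0+\dots+d_n$. A \emph{configuration map} is a real analytic map
\[
F=(F_1,\dots,F_m):U\to\R^m .
\]
The variable $x_0$ collects all the pins, and is absent if $d_0=0$. We write $d'$ for the differential in $x_1,\dots,x_n$. A \emph{box} is a product of open cubes $B_v\subset U_v$. An $s$-Frostman measure is a non-zero compactly supported measure with $\mu(B(x,r))\leq Cr^s$. A compact set of dimension greater than $s$ carries one \cite[Theorem 2.7]{Mat}.

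\begin{defn}
An \emph{additive relation} for $F$ on a box $B$ is a tuple of analytic functions $\phi_v:B_v\to\R$, $1\leq v\leq n$, not all constant, such that
\begin{equation}\label{eq:rel}
d'\Bigl(\sum_{v=1}^n\phi_v(x_v)\Bigr)\wedge d'F_1\wedge\dots\wedge d'F_m=0\quad\text{on }B.
\end{equation}
It is \emph{simple} if only one $\phi_v$ is non-constant.
\end{defn}

Call a point \emph{regular} if $d'F$ has rank $m$ there. Near a regular point, \eqref{eq:rel} says that
\[
\phi_1(x_1)+\dots+\phi_n(x_n)=\Psi(x_0,F(x))
\]
for an analytic $\Psi$. If there is no regular point, or if $m\geq N-d_0$, then \eqref{eq:rel} holds for every tuple.

\begin{atheorem}[Structural theorem for analytic configurations]\label{thm:A}
For each $N$ there is $\gamma(N)>0$ such that the following holds for every configuration map $F$.
\begin{enumerate}
\item[(i)] Suppose that $F$ has no additive relation. Let $\mu_v$ be $s_v$-Frostman measures on $U_v$ with $\sum_{v=0}^n(d_v-s_v)<\gamma(N)$. Then for $\mu_0$-almost every $x_0$, the image of $\mu_1\times\dots\times\mu_n$ under $F(x_0,\cdot)$ is absolutely continuous on $\R^m$.
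\item[(ii)] Suppose that $F$ has an additive relation. Then there are compact sets $E_v\subset U_v$ with $\dim E_v=d_v$ such that $F(\{x_0\}\times E_1\times\dots\times E_n)$ is null for every $x_0\in U_0$. If $U_1=\dots=U_n$, the sets can be taken equal.
\end{enumerate}
\end{atheorem}

\begin{atheorem}[Structural theorem for Euclidean distances]\label{thm:B}
Let $d\geq2$. The map $F=(|x_u-x_v|^2)_{uv\in\cE}$ of a pinned graph has no additive relation if and only if the pinned graph is independent and mobile.
\end{atheorem}

Theorem \ref{thm:graphs} follows. For sufficiency, take an $s$-Frostman measure $\mu$ on $E$ with $|\cV|(d-s)<\gamma(d|\cV|)$, and use $\mu_0=\mu^{|\cP|}$ and $\mu_v=\mu$. We even get the conclusion for almost every placement of the pins. For necessity use part (ii). Squaring the edge lengths does not affect null sets.

\section{Additive relations and some key examples}\label{sec:examples}

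\subsection{General edge functions}
\begin{proof}[Proof of Corollary \ref{cor:phi}]
Take a Frostman measure on $E$ and assign to the vertices disjoint cubes in $W$ of positive measure. By Theorem \ref{thm:A} it suffices to show that there is no relation on their product.

The function $\det(\nabla_x\Phi_e(x,y_i))_{i\leq d}$ is analytic and not identically zero on the connected set where all $y_i\neq x$. So for almost every $x$ the gradients span $\R^d$, even if $y$ is restricted to a given open set.

Given a tuple $(\phi_v)$, let $v$ be the last vertex in the admissible order with $\phi_v$ non-constant. Assign each edge function to its later endpoint, and assign $\sum_u\phi_u$ to $v$. The Jacobian of these $|\cE|+1$ functions is block triangular. Each diagonal block has at most $k+1\leq d$ rows. Choosing the positions of the earlier neighbors one at a time makes those rows independent. By analyticity, all the diagonal blocks have independent rows almost everywhere, so \eqref{eq:rel} fails.
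\end{proof}

\subsection{Hypergraphs}
Let $F$ be analytic on $(\R^d)^{n+1}$, $d\geq2$, invariant under rigid motions and of generic rank $m$. For example, its components could be squared volumes of simplices. Pin $x_0$. By translation invariance $d'F$ still has generic rank $m$. Rotating about $x_0$ shows that a relation satisfies $\sum_v(x_v-x_0)\wedge\nabla\phi_v=0$. Varying $x_0$ gives $\sum_v\nabla\phi_v=0$, so each $\nabla\phi_v$ is constant. Varying $x_v$ shows that this constant is zero. Hence every such $F$ has a non-trivial pinned threshold.

\subsection{Few pins}
If $|\cP|\leq d-1$, rotation about a flat of codimension two through the pins moves every unpinned vertex. Independence alone is then necessary and sufficient. For instance, the double banana with one edge deleted has a non-trivial threshold in $\R^3$ with any one vertex pinned. The method of \cite{BFOPR} does not reach this example.

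\subsection{Chains and cycles in the plane}
By Theorem \ref{thm:plane}, a chain or cycle with any number of pins has a non-trivial threshold in $\R^2$ exactly when no vertex is adjacent to two pins. So the doubly pinned $2$-chain, noted in \cite{BFOPR}, is the only obstruction for these graphs.

\section{Algebraic lemmas}\label{sec:algebra}

In this section $F$ has no simple relation. In particular there are regular points and $m<N-d_0$. Put
\[
\pi(x)=(x_0,F(x))\in\R^M,\qquad M=d_0+m<N.
\]
Choose an $M\times M$ minor $q\not\equiv0$ of $d\pi$, and let $t_1,\dots,t_{N-M}$ be the coordinates of $x$ whose columns it omits. Where $q\neq0$, the functions $z=\pi(x)$ and $t$ are local coordinates. The fields $X_j=\partial/\partial t_j$ span $\ker d\pi$. Their coefficients lie in the field $\cK$ of quotients of analytic functions on $U$, and are analytic where $q\neq0$. Condition \eqref{eq:rel} says that $X_j\sum_v\phi_v=0$ for all $j$.

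Fix $v\geq1$. Write $x=(x_v,w)$, and correspondingly $X_j=(Y_j,W_j)$. We view $Y_j$ as a vector field in $x_v$ with parameter $w$. Let $\mathcal Z_v$ be the set of brackets
\[
[Z_k,[\dots,[Z_2,Z_1]]],\qquad 1\leq k\leq N,\quad Z_i=\partial_w^{\beta_i}Y_{j_i},\quad|\beta_i|\leq N.
\]

\begin{lem}\label{lem:span}
The set $\mathcal Z_v$ spans $\cK^{d_v}$ over $\cK$.
\end{lem}

\begin{proof}
An increasing chain of subspaces of $\cK^{d_v}$ has at most $d_v$ strict steps. Hence the span $\mathcal D_1$ of the fields $\partial_w^\beta Y_j$, $|\beta|\leq N$, is closed under $\partial_w$. Put $\mathcal D_{k+1}=\mathcal D_k+[\mathcal D_1,\mathcal D_k]$. By the Leibniz rule, $\mathcal D_k$ is spanned by the brackets of length at most $k$ and is closed under $\partial_w$. The chain stabilizes at $\mathcal D=\operatorname{span}\mathcal Z_v$, which is closed under brackets by the Jacobi identity.

Take the reduced echelon basis of $\mathcal D$. A $w$-derivative of a basis vector lies in $\mathcal D$ and has zero pivot entries, so it vanishes. Thus $\mathcal D$ defines an involutive distribution on an open subset of $U_v$, independent of $w$. If it were proper, the Frobenius theorem would give a non-constant analytic $\phi_v(x_v)$ killed by every $Y_j$. That is a simple relation.
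\end{proof}

For covectors $\xi\in\R^{d_v}$ and $\zeta\in\R^{N-d_v}$, set
\[
p_j(x_v,\xi;w,\zeta)=\xi\cdot Y_j(x_v,w)+\zeta\cdot W_j(x_v,w).
\]
Let $p_j^i$ be this function with parameters $(w^i,\zeta^i)$, $1\leq i\leq N^2$, and write $\bw=(w^i)$, $\bz=(\zeta^i)$. We use the Poisson bracket $\{p,p'\}=\partial_\xi p\cdot\partial_{x_v}p'-\partial_{x_v}p\cdot\partial_\xi p'$. It satisfies
\[
\{\xi\cdot Z+b,\ \xi\cdot Z'+b'\}=\xi\cdot[Z,Z']+Zb'-Z'b .
\]

Choose a basis of $\cK^{d_v}$ from $\mathcal Z_v$, and call its determinant $\Delta_v^*$. To the $l$-th basis element attach the corresponding iterated bracket
\[
r_l=\{p_{j_k}^{i_k},\{\dots,\{p_{j_2}^{i_2},p_{j_1}^{i_1}\}\}\},
\]
using each superscript at most once in the whole collection. Then $r_l=\xi\cdot V_l(x_v,\bw)+b_l(x_v,\bw,\bz)$, with $b_l$ linear in $\bz$. Put $\Delta_v=\det(V_1,\dots,V_{d_v})$. Since the parameters are distinct, multilinearity gives a multi-index $\beta$ with
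\begin{equation}\label{eq:det}
|\beta|\leq N^3,\qquad \partial_{\bw}^\beta\Delta_v(x_v,w,\dots,w)=\Delta_v^*(x_v,w)\not\equiv0.
\end{equation}
Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta_v(x_v,\bw)\,\xi=n_v(x_v,\bw,\bz)+\sum_l r_l\,a_l(x_v,\bw),
\end{equation}
where $n_v$ is linear in $\bz$. All coefficients are quotients of analytic functions, and are analytic where every $q(x_v,w^i)\neq0$.

\begin{lem}\label{lem:finite}
On a given box, the tuples $(\nabla\phi_v)$ satisfying \eqref{eq:rel} form a finite-dimensional space. Each $\nabla\phi_v$ extends to $U_v$ as a quotient of analytic functions.
\end{lem}

\begin{proof}
Fix $\bw$ with entries in the box such that neither $\Delta_v(\cdot,\bw)$ nor any $q(\cdot,w^i)$ vanishes identically. Let $\zeta^i$ be the gradient of $\sum_{u\neq v}\phi_u$ at $w^i$. Each $p_j^i$ vanishes on the graph $\xi=\nabla\phi_v(x_v)$. This property passes to Poisson brackets, because $Z\phi_v=-b$ and $Z'\phi_v=-b'$ imply $[Z,Z']\phi_v=-Zb'+Z'b$. So \eqref{eq:cramer} gives $\nabla\phi_v=n_v(\cdot,\bw,\bz)/\Delta_v(\cdot,\bw)$.
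\end{proof}

A \emph{split form} is a smooth $1$-form $\alpha=\sum_{v\geq1}\xi_v(x_v)\cdot dx_v$. Let $\mathsf E\alpha$ be the list of the functions $\alpha(X_j)$ and the coefficients of the Lie derivatives $\mathcal L_{X_j}\alpha$.

\begin{lem}\label{lem:jets}
Suppose that $F$ has no additive relation. There are $K=K(N)$ and an analytic function $Q\not\equiv0$ on $U$ with the following property. Where $Q\neq0$, the functions $q$ and $\Delta_v^*$ do not vanish, and every split form satisfies
\[
|\alpha(x)|\leq C(x)\max_{|\beta|\leq K}|\partial^\beta\mathsf E\alpha(x)|,
\]
with $C(x)$ locally bounded.
\end{lem}

\begin{proof}
Let $\cJ$ be the $\cK$-vector space whose basis consists of the symbols $\partial^\beta\xi_{v,i}$, where $\beta$ involves only the variables $x_v$. Its elements are linear differential expressions in a split form. The total derivatives $D_1,\dots,D_N$ act on $\cJ$. Let $\cJ_k$ be the span of the symbols of order at most $k$. Let $\cI_k$ be the span of the total derivatives, of order at most $k$, of the entries of $\mathsf E$. It suffices to show that every $\xi_{v,i}$ lies in $\cI_K$. We can then take for $Q$ the product of $q$, the denominators in these finitely many identities, and the numerators and denominators of the $\Delta_v^*$.

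\emph{Step 1: high derivatives reduce to low ones.} Fix $v$. Let $\mathcal W\subset\cJ_N$ be spanned by the undifferentiated $\xi_{v,i}$ and by the symbols of order at most $N$ from the other blocks. The $dx_{v,i}$ coefficient of $\mathcal L_{X_j}\alpha$ is $Y_j\xi_{v,i}$ plus terms of order zero. Differentiating in $w$ gives
\[
(\partial_w^\beta Y_j)\xi_{v,i}\in\mathcal W+\cI_N\qquad(|\beta|\leq N).
\]
Suppose that $Z\xi_{v,i}$ and $Z'\xi_{v,i}$ lie in $\mathcal W+\cI_k$ for all $i$. Then total differentiation along $Z$ or $Z'$ maps $\mathcal W$ into $\mathcal W+\cI_k$, so $[Z,Z']\xi_{v,i}\in\mathcal W+\cI_{k+1}$. By Lemma \ref{lem:span}, every first derivative of $\xi_v$ lies in $\mathcal W+\cI_{2N}$. Differentiating $N$ more times in $x_v$, for each $v$, we get
\[
\cJ_{N+1}\subset\cJ_N+\cI_{3N}.
\]

\emph{Step 2: prolongation.} For a symbol $\sigma\in\cJ_N$, let $\bar D_l\sigma=D_l\sigma$ if this lies in $\cJ_N$. Otherwise choose $\bar D_l\sigma\in\cJ_N$ congruent to $D_l\sigma$ modulo $\cI_{3N}$. Extend $\bar D_l$ to $\cJ_N$ by the Leibniz rule. Let $\mathcal R_0$ be spanned by the entries of $\mathsf E$ and the images of the commutators $[\bar D_k,\bar D_l]$. Then $\mathcal R_0\subset\cI_{3N+1}$. Successively adding images under the $\bar D_l$, we reach a subspace $\mathcal R\subset\cJ_N$ invariant under all of them. It lies in $\cI_K$ for $K=3N+1+\dim\cJ_N$, which is bounded in terms of $N$.

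Suppose that some $\xi_{v,i}\notin\mathcal R$. Choose a basis $e_a$ of $\cJ_N/\mathcal R$ starting with its class, and write $\bar D_le_a=\sum_c\Gamma_{la}^ce_c$. The $\bar D_l$ commute on the quotient, so the system $\partial_lu_a=\sum_c\Gamma_{la}^cu_c$ satisfies the Frobenius conditions. On some box it has an analytic solution with $u_1\neq0$. The $\cK$-linear map $e_a\mapsto u_a$ intertwines $\bar D_l$ with $\partial_l$. On a smaller box it therefore sends the $\xi_{v,i}$ to the coefficients of a non-zero analytic split form $\alpha$ with $\mathsf E\alpha=0$.

\emph{Step 3: this form is closed.} Write $d\alpha=\sum_v\Omega_v$, where $\Omega_v$ is a closed $2$-form in $x_v$. Cartan's formula gives $\iota_{X_j}d\alpha=0$, and hence $\iota_{Y_j}\Omega_v=0$. The fields $Z$ with $\iota_Z\Omega_v=0$ are closed under $\partial_w$. They are also closed under brackets, because $\Omega_v$ is closed. Lemma \ref{lem:span} gives $\Omega_v=0$. Thus $\alpha=d\sum_v\phi_v$ with $\alpha(X_j)=0$, which is an additive relation. This contradiction shows that every $\xi_{v,i}\in\mathcal R\subset\cI_K$.
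\end{proof}

\section{Reduction to phase space}\label{sec:reduction}

Here we assume only that $M<N$, and we work near a point where $q\neq0$. We use boxes $B$ so small that $B\subset B'\subset B''$, where $B'$ is a cube of side at most $1$ in the coordinates $(z,t)$, and $B''$ is a box with compact closure in $\{q\neq0\}$. Constants $C$ may depend on $F$, the point and the cutoff below.

Fix $\chi\in C_c^\infty(B)$ and $R\geq1$. Consider smooth functions $f_v$ on $\R^{d_v}$, $1\leq v\leq n$, such that
\begin{equation}\label{eq:freq}
\|f_v\|_\infty\leq1,\qquad\operatorname{supp}\widehat{f_v}\subset\{|\xi|\leq R\},\qquad\widehat{f_{v_*}}=0\text{ on }\{|\xi|<R/4\}\text{ for some }v_*.
\end{equation}
Let $h$ be the density of $\pi_*(\chi\prod_{v\geq1} f_v\,dx)$. It is obtained by integrating in $t$, so Bernstein's inequality gives
\begin{equation}\label{eq:lip}
\|h\|_\infty\leq C,\qquad\|\nabla h\|_\infty\leq CR.
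\end{equation}
We say that $F$ is \emph{$\gamma$-smoothing on $B$} if $\|h\|_2\leq C_\chi R^{-\gamma}$ for all such $\chi$, $R$ and $f_v$.

\begin{lem}\label{lem:measure}
Suppose that $F$ is $\gamma$-smoothing on $B$, with $\gamma\leq\frac12$. Let $\mu_v$ be $(d_v-\epsilon_v)$-Frostman measures with $\epsilon=\sum_{v\geq0}\epsilon_v<\gamma$. For $\mu_0$-almost every $x_0$, the image of $\chi(x_0,\cdot)\,\mu_1\times\dots\times\mu_n$ under $F(x_0,\cdot)$ has an $L^2$ density.
\end{lem}

\begin{proof}
Let $\mu_v^k$ be a smooth Fourier truncation of $\mu_v$, with multiplier equal to $1$ on $|\xi|\leq2^{k-1}$ and supported in $|\xi|\leq2^k$. Then $\|\mu_v^k\|_\infty\leq C2^{k\epsilon_v}$. Let $h_k$ be the density of $\pi_*(\chi\prod_{v\geq1}\mu_v^k\,dx)$, and put $\epsilon'=\epsilon-\epsilon_0$.

By telescoping, $h_{k+1}-h_k$ is a sum of $n$ terms. Up to a factor $C2^{k\epsilon'}$, each is of the form $h$ above with $R=2^{k+1}$. Hence
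\[
g_k(x_0)=\|h_{k+1}(x_0,\cdot)-h_k(x_0,\cdot)\|_{L^2(\R^m)}^2
\]
has integral at most $C4^{k(\epsilon'-\gamma)}$. By \eqref{eq:lip} its Lipschitz constant is at most $C2^{k(1+2\epsilon')}$. Averaging $\mu_0$ over balls of radius $4^{-k}$ produces a density bounded by $C4^{k\epsilon_0}$. Therefore
\[
\int g_k\,d\mu_0\leq C4^{k(\epsilon-\gamma)}+C2^{-k(1-2\epsilon')}.
\]
It follows that $\sum_k g_k^{1/2}<\infty$ $\mu_0$-almost everywhere. For such $x_0$ the functions $h_k(x_0,\cdot)$ converge in $L^2$, and they converge weakly to the stated image.
\end{proof}

Below, $\omega\in\R^M$ is a row vector and $\partial_v$ denotes the derivative in $x_v$.

\begin{lem}\label{lem:phase}
Assume \eqref{eq:freq} with $R$ large, and put $\eta=R^{-1/5}$. There are non-negative Borel functions $S(z,\omega)$ and $T(x,\omega)$, $x\in B$, and a Borel map $\xi(x,\omega)=(0,\xi_1,\dots,\xi_n)\in\R^N$, with the following properties.
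\begin{enumerate}
\item[(a)] $\|h\|_2^2\leq C\iint\sqrt{S(\pi(x),\omega)\,T(x,\omega)}\,d\omega\,dx+C\eta$.
\item[(b)] $\int S(z,\omega)\,d\omega\leq C$ for every $z$, and $\int_B\int S(\pi(x),\omega)\,d\omega\,dx\leq C\|h\|_2^2$.
\item[(c)] Where $T\neq0$, we have $|\omega\,\partial_0\pi|\leq\eta$ and $|\xi_{v_*}|\geq\frac1{10}$. Also $|\omega\,\partial_v\pi-\xi_v|\leq C\eta^2$ and $|\xi_v|\leq3$ for $v\geq1$.
\item[(d)] The image of $T\,d\omega\,dx$ under $(x,\omega)\mapsto(x,\xi)$ is at most $C\,\nu_0\times\dots\times\nu_n$. Here $\nu_v$ is a measure on $B_v\times\R^{d_v}$ whose $x_v$-marginal is at most Lebesgue measure.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=R^{-3/5}$ and $P=R\rho=\eta^{-2}$. Fix $\psi_v\in C_c^\infty(\R^{d_v})$ of integral one, and let $f_0=1$. In the identity
\[
\|h\|_2^2=\int\overline{h(\pi(x))}\,\chi(x)\prod_vf_v(x_v)\,dx,
\]
replace $x$ by $x+\rho u$ and integrate against $\prod_v\psi_v(u_v)\,du$. Then replace $\chi(x+\rho u)$ by $\chi(x)$, and $\pi(x+\rho u)$ by $\pi(x)+\rho\,d\pi(x)u$. By \eqref{eq:lip} the error is $O(\rho+R\rho^2)=O(\eta)$. Define
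\[
f_{v,x_v}(u_v)=\psi_v(u_v)f_v(x_v+\rho u_v),\qquad g_z(u')=\psi'(u')\,\overline{h(z+\rho u')},
\]
where $\psi'\in C_c^\infty(\R^M)$ equals $1$ on a sufficiently large ball. We use the convention $\hat f(\xi)=\int e^{-i\xi\cdot u}f(u)\,du$. Fourier inversion for $g_z$ gives
\begin{equation}\label{eq:local}
\|h\|_2^2\leq C\int_B\int|\widehat{g_{\pi(x)}}(-P\omega)|\prod_{v=0}^n|\widehat{f_{v,x_v}}(P\omega\,\partial_v\pi(x))|\,P^Md\omega\,dx+C\eta.
\end{equation}
Put $S(z,\omega)=P^M|\widehat{g_z}(-P\omega)|^2$. Plancherel's theorem gives (b).

Since $f_v$ is bounded and $\widehat{\psi_v}$ is a Schwartz function,
\[
|\widehat{f_{v,x_v}}(\xi)|\leq C_k\bigl(1+\operatorname{dist}(\xi,\rho\operatorname{supp}\widehat{f_v})\bigr)^{-k}\quad\text{for all }k.
\]
Also $|\omega\,d\pi|$ is comparable to $|\omega|$. By (b) and the Cauchy--Schwarz inequality, we may therefore restrict \eqref{eq:local}, with error $O(\eta)$, to the region where
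\[
|\omega\,\partial_0\pi|\leq\eta,\qquad|\omega\,\partial_v\pi|\leq2\ \ (v\geq1),\qquad|\omega\,\partial_{v_*}\pi|\geq\tfrac18 .
\]
Let $T=P^M\prod_v|\widehat{f_{v,x_v}}(P\omega\,\partial_v\pi)|^2$ on this region, and $T=0$ elsewhere. For $v\geq1$ put $\xi_v=P^{-1}\lfloor P\omega\,\partial_v\pi\rfloor$, with integer parts taken coordinatewise. This gives (a) and (c).

For $k\in\Z^{d_v}$, let $A_v(x_v,k)$ be the supremum of $|\widehat{f_{v,x_v}}|^2$ on $k+[0,1)^{d_v}$. The functions $f_{v,x_v}$ are bounded and have a fixed compact support. Sobolev's inequality on unit cubes and Plancherel's theorem give $\sum_kA_v(x_v,k)\leq C$. Prescribing all the integer parts $k_0,\dots,k_n$ confines $P\omega$ to a set of bounded measure. Summing over $k_0$ proves (d), with $\nu_0=dx_0\times\delta_0$ and
\[
\nu_v=C^{-1}dx_v\sum_kA_v(x_v,k)\,\delta_{k/P}\qquad(v\geq1).\qedhere
\]
\end{proof}

\section{Special case: pinned graphs in the plane}\label{sec:plane}

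\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Necessity.} Suppose that the count fails. One possibility is that some $j\geq2$ unpinned vertices span more than $2j-3$ edges. Their equations \eqref{eq:flex} are then dependent. The other is that a set of $j\geq1$ unpinned vertices, together with the pins, spans at least $2j$ edges. These equations involve $2j$ unknowns, so they are dependent or force those vertices to be fixed. In each case Theorem \ref{thm:graphs} applies.

For the last assertion, let $E$ have Hausdorff and box dimension $s<2-\frac1n$. Every $\Delta^G_{\cP,y}(E)$ is a Lipschitz image of $E^n$, so it has dimension at most $ns<2n-1$.

\emph{Sufficiency.} If there are no pins, pin any vertex. Let $\mu$ be an $s$-Frostman measure on $E$ with $|\cV|(2-s)<\frac1{10}$, and let $F$ be the squared-distance map. Laman's theorem \cite{Lam} states that the count in the theorem is equivalent to independence of the rows of the generic planar rigidity matrix of $G/\cP$. By translation invariance, the rows stay independent when the columns of the merged vertex are deleted.

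The measure $\mu^{n+1}$ is Frostman with exponent greater than $2(n+1)-1$, so it vanishes on proper algebraic sets. We can thus choose $a_0,a_1,\dots,a_n\in\operatorname{supp}\mu$ such that $d'F$ has full rank when \emph{all} the pins are at $a_0$ and $x_v=a_v$. Let $B$ be a box of small diameter $\tau$ about this point. By Lemma \ref{lem:measure}, it suffices to show that $F$ is $\frac1{10}$-smoothing on $B$.

Let $J$ be rotation by $90$ degrees, and let $y_1$ be the first pin. Let $\dot x$ be the orthogonal projection of $(J(x_v-y_1))_{v\geq1}$ onto $\ker d'F$. It is a rational function of $x$, analytic on $B$. Put $e(x,\xi)=\xi\cdot\dot x$. Let $D=(D_1,D_2)$ be the gradient with respect to a simultaneous translation of all the pins. When the pins coincide, rotation about them is a flex, so there
\begin{equation}\label{eq:rot}
e=\sum_v\xi_v\cdot J(x_v-y_1),\qquad De=J\sum_v\xi_v .
\end{equation}
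On $B$, for bounded $\xi$, these formulas hold with errors that are linear in $\xi$ and are $O(\tau)$ together with their first derivatives in $x_1,\dots,x_n$.

Parts (a) and (b) of Lemma \ref{lem:phase} give $\|h\|_2^2\leq C\iint T+C\eta$. Part (c) gives $|e|\leq C\eta^2$ where $T\neq0$. By (d), we must bound the $\nu_0\times\dots\times\nu_n$ measure of the set
\[
|e|\leq C\eta^2,\qquad|\xi_v|\leq3,\qquad|\xi_{v_*}|\geq\tfrac1{10}.
\]

Consider first the part where $|De|\geq\eta$, and fix everything except the pins. On each line in the direction $D_i$, the function $e$ is rational of bounded degree. It has boundedly many intervals of monotonicity. So the set where $|e|\leq C\eta^2$ and $|D_ie|\geq\eta/2$ has length $O(\eta)$. This part has measure $O(\eta)$.

Now consider the part where $|De|<\eta$, and fix everything except $(x_{v_*},\xi_{v_*})$. By \eqref{eq:rot}, the equation $De=0$ has a unique solution $\xi_{v_*}=\xi^\circ(x_{v_*})$, and $\nabla\xi^\circ=O(\tau)$. On our set $\xi_{v_*}=\xi^\circ+O(\eta)$. Hence the function $e^\circ(x_{v_*})$, obtained by substituting $\xi^\circ$ in $e$, is $O(\eta)$ there. By \eqref{eq:rot}, $\nabla e^\circ=-J\xi^\circ+O(\tau)$. If the set is non-empty and $\tau$, $\eta$ are small, then $e^\circ$ has derivative at least $\frac1{20}$ in a fixed direction throughout $B_{v_*}$. So $x_{v_*}$ is confined to a set of measure $O(\eta)$.

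Altogether $\|h\|_2^2\leq C\eta=CR^{-1/5}$, as required.
\end{proof}

\section{Proof of the structural Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\subsection{Maps without additive relations}
We use repeatedly that small values force small derivatives.

\begin{lem}\label{lem:small}
Let $g$ be smooth on a product of intervals of length at most $1$ in $\R^p$. Suppose that its derivatives of order at most $k+1$ are bounded by $\Lambda\geq1$, and let $0<\delta\leq1$. Outside a set of measure $C_{p,k}\Lambda\delta^{3^{-k}}$, the inequality $|g|\leq\delta$ implies $|\partial^\beta g|\leq\delta^{3^{-k}}$ for all $|\beta|\leq k$.
\end{lem}

\begin{proof}
By Fubini's theorem and induction, it suffices to treat $p=k=1$. Divide the interval into at most $3\Lambda\delta^{-1/3}$ pieces of length at most $\delta^{1/3}/(2\Lambda)$. If a piece contains a point with $|g'|>\delta^{1/3}$, then $|g'|\geq\delta^{1/3}/2$ throughout it. So $|g|\leq\delta$ on a subset of that piece of length at most $4\delta^{2/3}$.
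\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:main}
There is $c=c(N)\in(0,1)$ with the following property. Suppose that $F$ has no additive relation, and let $Q(a)\neq0$, with $Q$ as in Lemma \ref{lem:jets}. Let $B$ be a sufficiently small box about $a$, and let $C_0\geq1$. If $\eta$ is small enough and $\Theta=\eta^{-c}$, there is no random triple $(x,\omega,\xi)$, with $x\in B$ and $\xi=(0,\xi_1,\dots,\xi_n)$, satisfying all of the following.
\begin{enumerate}
\item[(P1)] $|\omega\,d\pi(x)-\xi|\leq C_0\eta$ and $C_0^{-1}\leq|\xi|\leq C_0$ almost surely.
\item[(P2)] The law of $(x,\omega)$ is at most $\Theta\,\sigma_{\pi(x)}(d\omega)\,dx$, for a Borel family of measures $\sigma_z$ of mass at most $1$.
\item[(P3)] The law of $(x,\xi)$ is at most $\Theta\,\nu_0\times\dots\times\nu_n$, with $\nu_v$ as in Lemma \ref{lem:phase}(d).
\end{enumerate}
\end{prop}

\begin{proof}
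Suppose that such triples exist for a sequence $\eta\to0$. Call an event \emph{likely} if its probability tends to $1$. Every exponent below depends only on $N$, and $c$ is chosen last. We may assume that $\overline{B''}\subset\{Q\neq0\}$. By (P1), we may restrict the measures in (P2) and (P3) to bounded $\omega$ and $\xi$.

\emph{Step 1: independent samples.} For each $v\geq1$, draw $N^2$ copies of the triple from its conditional law given $(x_v,\xi_v)$. All copies are drawn independently given the original triple. Each has the same law as the original and shares its $(x_v,\xi_v)$. Denote the remaining components of $(x,\xi)$ in the $i$-th copy by $(w^i,\zeta^i)$, and call them its \emph{parameters}.

Let $\mathcal G$ be the event that, for every $v$, the density of the law of $(x_v,\xi_v)$ with respect to $\nu_v$ is at least $\Theta^{-1}$ at the sampled point. Its complement has probability $O(\Theta^{-1})$. On $\mathcal G$, (P3) bounds the conditional law of each $(w^i,\zeta^i)$ by $\Theta^2\prod_{u\neq v}\nu_u$.

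Single out either the original triple together with the parameters of all the copies, or one copy together with the parameters of other copies attached to the same $v$. On $\mathcal G$, the joint law of its $(x,\omega)$ and those parameters is at most
\begin{equation}\label{eq:dom}
C\Theta^{2N^3+1}\ dt\ \sigma_z(d\omega)\,dz\ \times\prod_{\text{copies}}\ \prod_{u\neq v}\nu_u .
\end{equation}
Consequently an event has probability $o(1)$ if, for a fixed $b>(2N^3+1)c$, it confines one of the following to a set of Lebesgue measure $O(\eta^b)$:
\begin{itemize}
\item one coordinate $t_j$, when all the other variables in \eqref{eq:dom} are fixed;
\item the point $x$, when the parameters are fixed;
\item the tuple consisting of $x$ and the $w^i$.
\end{itemize}

\emph{Step 2: Poisson brackets are small.} Fix $v$. We claim that a bracket $r$ of length $k\leq N$, formed from functions $p_j^i$ with distinct superscripts, is likely to be $O(\eta^{3^{1-k}})$ at $(x_v,\xi_v)$ and the sampled parameters. For $k=1$ this follows from (P1) for the $i$-th copy, because $d\pi(X_j)=0$.

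Suppose that the claim holds for $r$, and let $i$ be a superscript not used in $r$. Single out the $i$-th copy, with variables $(x^i,\omega^i)$. For fixed $\omega$ and fixed parameters of $r$, consider
\[
g(x)=r\bigl(x_v,\ \omega\,\partial_v\pi(x)\bigr).
\]
By (P1), with $\omega=\omega^i$ it is likely that $g(x^i)=O(\eta^{3^{1-k}})$. Differentiating $d\pi(X_j)=0$ in $x_v$ gives $X_j(\omega\,\partial_v\pi)=-(\omega\,d\pi)\cdot\partial_vX_j$. Hence
\[
X_jg=\{p_j,r\}\quad\text{evaluated at }(\xi,\zeta)=\omega\,d\pi(x).
\]
The derivatives of $g$ are bounded. Apply Lemma \ref{lem:small} on each $t_j$-line, and then \eqref{eq:dom}. It is likely that $X_jg(x^i)=O(\eta^{3^{-k}})$. By (P1), replacing $\omega^i\,d\pi(x^i)$ by $(\xi_v,\zeta^i)$ costs $O(\eta)$. This proves the claim for $\{p_j^i,r\}$.

\emph{Step 3: the frequencies lie on smooth graphs.} Put $\lambda=\eta^{c_1}$, with $c_1=c_1(N)$ chosen below. By \eqref{eq:det}, some derivative of $\Delta_v$ of order at most $N^3$ is bounded away from zero when $B$ is small. Lemma \ref{lem:small} then shows that $\{|\Delta_v|\leq\lambda\}$ has measure $O(\lambda^{3^{-N^3}})$. So it is likely that $|\Delta_v(x_v,\bw)|>\lambda$.

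Choose a smooth $\vartheta$ on $\R$ with $\vartheta(s)=1/s$ for $|s|\geq1$. Given the parameters, define on $B_v''$
\[
\tilde\xi_v=\lambda^{-1}\,\vartheta\bigl(\Delta_v(\cdot,\bw)/\lambda\bigr)\,n_v(\cdot,\bw,\bz).
\]
The split form $\tilde\alpha=\sum_v\tilde\xi_v\cdot dx_v$ depends only on the parameters. Its derivatives of order at most $K+3$ are bounded by $\Lambda=C\lambda^{-K-4}$, with $K$ as in Lemma \ref{lem:jets}. By \eqref{eq:cramer} and Step 2, it is likely that
\begin{equation}\label{eq:close}
|\tilde\alpha(x)-\xi|\leq C\eta^{3^{-N}}\lambda^{-1}.
\end{equation}
Put $\delta=\eta^{3^{-N-1}}$ and $\delta'=\delta^{3^{-K-2}}$. Choose $c_1$ so small that the right side of \eqref{eq:close} is $o(\delta)$ and $\Lambda\delta'=O(\sqrt{\delta'})$.

\emph{Step 4: contradiction.} In the coordinates $(z,t)$, write $\tilde\alpha=A\cdot dz+A'\cdot dt$. By \eqref{eq:close} and (P1), it is likely that $|A(x)-\omega|\leq\delta$ and $|A'(x)|\leq\delta$.

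Apply Lemma \ref{lem:small} to the components of $A-\omega$ on $t_j$-lines, with $\omega$ and the parameters fixed. By \eqref{eq:dom}, it is likely that every component of $\partial_tA(x)$ is at most $\delta^{1/3}$ in size. Next apply the lemma on $B'$ to the components of $\partial_tA$ and $A'$, with the parameters fixed. It is likely that all their derivatives of order at most $K+1$ are at most $\delta'$ at $x$. In both applications the exceptional sets have measure $O(\sqrt{\delta'})$.

Now $\tilde\alpha(X_j)=A'_j$ and $\mathcal L_{X_j}\tilde\alpha=\partial_{t_j}A\cdot dz+\partial_{t_j}A'\cdot dt$. So the derivatives of $\mathsf E\tilde\alpha$ of order at most $K$ are $O(\delta')$ at $x$. Lemma \ref{lem:jets} gives $|\tilde\alpha(x)|=O(\delta')$. This contradicts \eqref{eq:close}, since $|\xi|\geq C_0^{-1}$.

We used \eqref{eq:dom} with finitely many exponents $b$, each depending only on $N$. Any $c<1$ smaller than all the numbers $b/(2N^3+1)$ works.
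\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $B$ be as in Proposition \ref{prop:main}. We claim that $F$ is $\gamma$-smoothing on $B$ with $\gamma=c/30$. Use Lemma \ref{lem:phase}, and suppose that $\|h\|_2^2\geq\eta^{c/3}$ with $R$ large. We have $\sqrt{ST}\leq\sqrt{\min(S,T)}\sqrt{S+T}$ and $\iint(S+T)\leq C$. So (a) and the Cauchy--Schwarz inequality give
\[
\iint\min\bigl(S(\pi(x),\omega),T(x,\omega)\bigr)\,d\omega\,dx\geq C^{-1}\eta^{2c/3}.
\]
Normalize this minimum to a probability density. By (b), (c) and (d), the resulting triple satisfies (P1)--(P3), which is impossible. Hence $\|h\|_2\leq\eta^{c/6}=R^{-c/30}$ for large $R$.

Cover $\{Q\neq0\}$ by countably many sets $\{\chi>0\}$, with each $\chi\geq0$ supported in such a box, and apply Lemma \ref{lem:measure}. The set $\{Q=0\}$ lies in a countable union of smooth hypersurfaces. It is null for $\mu_0\times\dots\times\mu_n$, which is Frostman with exponent greater than $N-1$. Fubini's theorem finishes the proof.
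\end{proof}

\subsection{Maps with an additive relation}
The counterexamples are a nonlinear version of the lattice construction in \cite{Fal}.

\begin{lem}\label{lem:cantor}
Let $\phi$ be an analytic map from a neighborhood of a closed cube $D\subset\R^d$ to $\R^n$ that vanishes at the center of $D$. If the integers $k_j$ increase rapidly enough, then
\[
E=\{x\in D:\operatorname{dist}(k_j\phi(x),\Z^n)\leq1/j\text{ for all }j\geq1\}
\]
has Hausdorff dimension $d$.
\end{lem}

\begin{proof}
Let $H\subset\R^n/\Z^n$ be the annihilator of $\{\ell\in\Z^n:\ell\cdot\phi\equiv0\}$. For every other $\ell$, the function $\ell\cdot\phi$ is non-constant and analytic, so it pushes Lebesgue measure to an absolutely continuous measure. By the Riemann--Lebesgue lemma, $e^{2\pi ik\ell\cdot\phi}\to0$ weak-$*$ in $L^\infty(D)$ as $k\to\infty$. Hence $g(k\phi)\to\int_Hg$ weak-$*$ for every continuous $g$ on the torus, the integral being against the Haar probability measure.

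Choose continuous $g_j\geq0$ supported within $1/j$ of $0$, with $\int_Hg_j=1$. Choose $\rho_j\downarrow0$ with $\prod_{i\leq j}\|g_i\|_\infty\leq\rho_j^{-1/j}$. Put $d\mu_j=\prod_{i\leq j}g_i(k_i\phi)\,dx$ on $D$. If $k_j$ is large enough in terms of its predecessors, then
\[
|\mu_j(I)-\mu_{j-1}(I)|\leq2^{-j-1}|I|
\]
for $I=D$ and for all dyadic subcubes $I$ of side at least $\rho_j$.

Thus $|D|/2\leq\mu_j(D)\leq 2|D|$. If $I$ has side $r\in[\rho_{j+1},\rho_j)$ and $i>j$, then $\mu_i(I)\leq(r^{-1/j}+1)|I|$. Any weak limit of the $\mu_i$ is therefore supported on $E$ and is $s$-Frostman for every $s<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $(\phi_v)$ be a relation on a box $B$. By analytic continuation, \eqref{eq:rel} holds for all $x_0\in U_0$.

If $U_1=\dots=U_n$, we can arrange that $B_1=\dots=B_n$. This is clear if there is a simple relation, since \eqref{eq:rel} then continues in all the other variables. Otherwise Lemma \ref{lem:finite} extends each $\nabla\phi_v$ to $U_v$. Closedness and \eqref{eq:rel} persist, so we may pass to any common cube on which the denominators do not vanish.

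Shrink the cubes slightly, and subtract constants so that each $\phi_v$ vanishes at the center. Apply Lemma \ref{lem:cantor} to each $\phi_v$, with a common sequence $(k_j)$. In the case of equal domains, apply it once to $(\phi_1,\dots,\phi_n)$. We obtain sets $E_v$ of full dimension, on whose product $\sum_v\phi_v(x_v)$ lies in the null set
\[
A=\{s\in\R:\operatorname{dist}(k_js,\Z)\leq n/j\text{ for all }j\}.
\]
Fix $x_0$. The critical values of $F(x_0,\cdot)$ form a null set by Sard's theorem. Near a regular point, $\sum_v\phi_v=\Psi(F(x_0,\cdot))$ with $\Psi$ analytic and non-constant, and $\Psi^{-1}(A)$ is null. Countably many such neighborhoods cover the regular points.
\end{proof}

\subsection{Euclidean distances}
\begin{proof}[Proof of Theorem \ref{thm:B}]
If the pinned graph is not independent, every tuple satisfies \eqref{eq:rel}. If it is independent, then \eqref{eq:rel} says that
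\begin{equation}\label{eq:load}
\sum_{v\notin\cP}\xi_v(x_v)\cdot\dot x_v=0,\qquad\xi_v=\nabla\phi_v,
\end{equation}
for all flexes at regular points. So a coordinate of an immobile vertex is a relation. From now on assume that the pinned graph is independent and mobile.

\emph{There is no simple relation.} A simple relation $\phi_v$ holds for all positions of the other vertices, by analytic continuation. Choose a regular placement with $\nabla\phi_v(x_v)\neq0$, and a flex with $\dot x_v\neq0$. Rotate the whole placement about $x_v$ until $\dot x_v$ is parallel to $\nabla\phi_v(x_v)$. This contradicts \eqref{eq:load}.

\emph{If there is a relation, there is a linear one.} By Lemma \ref{lem:finite}, the gradient tuples satisfying \eqref{eq:load} on a box form a finite-dimensional space $\mathcal S$. Translating or dilating the whole placement does not change its space of flexes. So $\mathcal S$ is invariant under the operators $\partial_1,\dots,\partial_d$ and $L=x\cdot\nabla$, applied to all the $\xi_v$ at once. Since $[\partial_j^k,L]=k\partial_j^k$, all positive powers of $\partial_j$ have trace zero on $\mathcal S$. Thus the $\partial_j$ are commuting nilpotent operators. If $\mathcal S\neq0$, they have a common null vector, which is a non-zero constant tuple $(c_v)$. Its identity \eqref{eq:rel} is polynomial, so it holds everywhere.

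\emph{There is no linear relation.} We use the classical projective invariance of flexes \cite{CW}. For small $b\in\R^d$, put $\lambda_v=1+b\cdot x_v$ and
\[
x_v'=\frac{x_v}{\lambda_v},\qquad\dot x_v'=\frac{\dot x_v+(\dot x_v\cdot x_v)\,b}{\lambda_v}.
\]
Direct computation gives $(x_u'-x_v')\cdot\dot x_u'=(x_u-x_v)\cdot\dot x_u/(\lambda_u\lambda_v)$. So $\dot x'$ is a flex at $x'$ whenever $\dot x$ is a flex at $x$.

Fix $v$ with $c_v\neq0$. Let $x$ be a regular placement whose points are distinct and non-zero, with $x_v$ not parallel to $c_v$. Such placements are generic because $d\geq2$. For every flex, \eqref{eq:load} at $x'$ gives
\[
\sum_{u\notin\cP}\frac{c_u\cdot\dot x_u+(\dot x_u\cdot x_u)(c_u\cdot b)}{1+b\cdot x_u}=0.
\]
This holds for small $b$, hence as an identity of rational functions of $b$. The polar hyperplanes are distinct, so the $v$-th numerator vanishes on $\{b\cdot x_v=-1\}$. The function $c_v\cdot b$ is not constant on that hyperplane. It follows that $\dot x_v\cdot x_v=0$, and then that $c_v\cdot\dot x_v=0$. So $\phi_v=c_v\cdot x_v$ is a simple relation, which we have already excluded.
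\end{proof}

\begin{thebibliography}{99}

\bibitem{BFOPR} T. Borges, B. Foster, Y. Ou, E. Palsson and F. Romero Acosta, \emph{Falconer-type results for any finite graph with multiple pins}, arXiv:2603.01954.

\bibitem{BOP} T. Borges, Y. Ou and M. Pasquariello, \emph{From weighted paraboloid restriction to $k$-stars and distance graphs}, arXiv:2607.10574.

\bibitem{CIMP} N. Chatzikonstantinou, A. Iosevich, S. Mkrtchyan and J. Pakianathan, \emph{Rigidity, graphs and Hausdorff dimension}, Combinatorial and Additive Number Theory IV, Springer, 2021, 73--106.

\bibitem{Christ} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

\bibitem{CDR} M. Christ, P. Durcik and J. Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. 390 (2021), 107863.

\bibitem{CW} H. Crapo and W. Whiteley, \emph{Statics of frameworks and motions of panel structures, a projective geometric introduction}, Structural Topology 6 (1982), 43--82.

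\bibitem{ER} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000), 1--20.

\bibitem{Fal} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.

\bibitem{GGIP} L. Grafakos, A. Greenleaf, A. Iosevich and E. Palsson, \emph{Multilinear generalized Radon transforms and point configurations}, Forum Math. 27 (2015), 2323--2360.

\bibitem{GIT} A. Greenleaf, A. Iosevich and K. Taylor, \emph{On $k$-point configuration sets with nonempty interior}, Mathematika 68 (2022), 163--190.

\bibitem{GPPP} A. Greenleaf, E. A. Palsson, M.-Q. Pham and G. Psaromiligkos, \emph{Pinned configuration sets and slicing theorems via Fourier integral operators}, arXiv:2610.32088.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

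\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.

\bibitem{IPPS} A. Iosevich, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Pinned simplices and connections to product of sets on paraboloids}, Indiana Univ. Math. J. 74 (2025), 647--668.

\bibitem{Lam} G. Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. 4 (1970), 331--340.

\bibitem{LPPS} J. Li, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Explicit dimension expansion for analytic maps and spectral averaging for Jacobi operators with singular site laws}, arXiv:2611.41745.

\bibitem{Mat} P. Mattila, \emph{Fourier analysis and Hausdorff dimension}, Cambridge University Press, 2015.

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{OT} Y. Ou and K. Taylor, \emph{Finite point configurations and the regular value theorem in a fractal setting}, Indiana Univ. Math. J. 71 (2022), 1707--1761.

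\bibitem{Pham} M.-Q. Pham, \emph{On Hausdorff dimensions of $k$-point configuration sets and Elekes--R\'onyai type theorems}, arXiv:2603.03567.

\bibitem{RZ} O. E. Raz and J. Zahl, \emph{On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes--R\'onyai theorem}, Geom. Funct. Anal. 34 (2024); arXiv:2108.07311.

\end{thebibliography}

\end{document}
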